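\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks, citecolor=black, linkcolor=black, urlcolor=black}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\kk{\mathfrak{k}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\SO}{SO}

\title{\bf A Trace Argument for the Finite Extinction of Homogeneous Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

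\begin{abstract}
We give a short proof of Araujo's theorem that the transitive group of an immortal homogeneous Ricci flow has no normal, compact, semisimple subgroup. The trace of the metric over the Lie algebra of such a subgroup is positive, and by Bochner's formula and the Cauchy--Schwarz inequality it decreases at least linearly in time.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton's \textit{Ricci flow} \cite{ham} deforms a Riemannian metric $g_0$ on a manifold $M$ according to
\begin{equation}\label{eq:RF}
\frac{\partial g(t)}{\partial t}=-2\ric_{g(t)}, \qquad g(0)=g_0.
\end{equation}
Let $[0,T)$ be the maximal interval of existence. One says that the solution is \textit{immortal} when $T=\infty$, and that it has \textit{finite extinction time} otherwise. For invariant metrics on a homogeneous space $G/H$, equation \eqref{eq:RF} is an ordinary differential equation, and one would like to read off from $G$ and $H$ which of the two cases occurs.

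Results of B\'erard-Bergery \cite{ber} and Lafuente \cite{laf} show that a homogeneous solution is immortal whenever the universal cover of $M$ is diffeomorphic to $\mathbb{R}^n$. The converse, raised by B\"ohm and Lafuente \cite{bl18}, is known as the dynamical Alekseevskii conjecture. B\"ohm \cite{boe} proved it for compact homogeneous spaces. It has also been verified for certain families of metrics on non-compact spaces \cite{ara2,ara3} and in dimension five \cite{bil}.

This note concerns the following result of Araujo \cite{ara1}, which is one of the ingredients in \cite{bil}. Here and below, semisimple groups are understood to have positive dimension.

\begin{maintheorem}
If $G/H$ is an almost-effective presentation of an immortal homogeneous Ricci flow, then no normal subgroup $K\lhd G$ is compact and semisimple.
\end{maintheorem}

The proof in \cite{ara1}, the only one we know of, follows the largest eigenvalue of the metric on the Lie algebra $\kk$ of $K$, as B\"ohm did in the compact case. It has three steps. The structure-constant formula for the Ricci tensor is used to compare $M$ with a $K$-orbit in the direction of a top eigenvector. The curvature of the orbit in that direction is then bounded by an estimate from \cite{boe}. Finally, since the largest eigenvalue need not be differentiable in time, the bound is integrated by means of two lemmas on Dini derivatives.

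We use the trace in place of the largest eigenvalue, and none of these steps is then needed. Let $X_1,\dots,X_d$ be the Killing fields given by a basis of $\kk$ that is orthonormal for minus the Killing form, and put $u=\sum_i|X_i|^2$. Since $K$ is normal, $u$ is constant on $M$, and Bochner's formula gives
\[
\frac{du}{dt}=-2\sum_i|\nabla X_i|^2 .
\]
Since $K$ is semisimple, $u=\sum_{i,j}|\nabla_{X_i}X_j-\nabla_{X_j}X_i|^2\le 2u\sum_i|\nabla X_i|^2$. So the positive quantity $u$ satisfies $du/dt\le-1$, and $T\le u(0)$.

Two ideas here come from earlier work. Forcing extinction through the linear decay of the metric on $\kk$ is the strategy of \cite{boe,ara1}. Bochner's formula was applied to the Killing fields of $K$ by Jablonski and Petersen \cite[Lemma 1.6]{jp}, who combined it with the maximum principle to find a direction of non-negative Ricci curvature. What we add is the observation that, after summing over a basis, the Laplacian term vanishes and the gradient term has a universal positive lower bound.

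Section 2 contains this lower bound. In Section 3 we deduce the Main Theorem, and then point out that the argument also applies to closed manifolds that are not homogeneous.

\section{A lower bound for a trace of the Ricci curvature}

Manifolds are assumed to be connected. When a Lie group acts isometrically on $(M,g)$, we use the same letter for an element $X$ of its Lie algebra and for the Killing field $X(p)=\frac{d}{ds}\big|_{s=0}\exp(sX)\cdot p$. This identification reverses the sign of brackets, which will not matter, because only their norms are used. A presentation $M=G/H$ is \textit{almost-effective} if the elements of $G$ that act trivially form a discrete subgroup.

If $X$ is a Killing field, the endomorphism $\nabla X$ is skew-symmetric, and Bochner's formula \cite{boc} states that
\begin{equation}\label{eq:bochner}
\ric_g(X,X)=|\nabla X|^2-\tfrac12\Delta|X|^2 ,
\end{equation}
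where $|\nabla X|$ is the Hilbert--Schmidt norm and $\Delta=\Div\grad$. (It is the Ricci identity $\Div(\nabla_XX)=X(\Div X)+\tr\big((\nabla X)^2\big)+\ric_g(X,X)$, with $\Div X=0$ and $\nabla_XX=-\frac12\grad|X|^2$.)

Let $K$ be a compact semisimple Lie group acting isometrically on $(M,g)$. The Killing form $B$ of its Lie algebra $\kk$ is negative definite. Fix a $(-B)$-orthonormal basis $X_1,\dots,X_d$ of $\kk$ and define
\[
u\coloneqq\sum_{i}|X_i|^2\colon M\to[0,\infty).
\]
Thus $u(p)$ is the trace of the quadratic form $X\mapsto|X(p)|^2$ on $\kk$, and it is the same for all $(-B)$-orthonormal bases.

\begin{lemma}\label{lem:gradient}
At every point where $u>0$, we have $\sum_i|\nabla X_i|^2\ge\frac12$.
\end{lemma}

\begin{proof}
Write $[X_i,X_j]=\sum_kc_{ijk}X_k$ in $\kk$. By the invariance of $B$, the constants $c_{ijk}$ are skew-symmetric in all three indices, so
\[
\sum_{i,j}c_{ijk}c_{ijl}=-\tr(\ad X_k\circ\ad X_l)=\delta_{kl},
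\qquad\text{and hence}\qquad
\sum_{i,j}\big|[X_i,X_j]\big|^2=u.
\]
A skew-symmetric endomorphism $A$ satisfies $|Av|^2\le\frac12|A|^2|v|^2$ for all $v$: in an orthonormal basis starting with $v/|v|$, its first row and first column have the same norm and meet in a zero entry. As $\nabla$ is torsion-free, we obtain
\[
u=\sum_{i,j}\big|\nabla_{X_i}X_j-\nabla_{X_j}X_i\big|^2
\le4\sum_{i,j}\big|\nabla_{X_i}X_j\big|^2
\le2\sum_{i,j}|X_i|^2\,|\nabla X_j|^2
=2u\sum_j|\nabla X_j|^2 .
\]
Now divide by $2u$.
\end{proof}

\begin{proposition}\label{prop:ricci}
Let $M=G/H$ be an almost-effective presentation, and let $K\lhd G$ be compact and semisimple. For every $G$-invariant metric $g$ on $M$, the function $u$ is a positive constant and
\[
\sum_i\ric_g(X_i,X_i)\ge\frac12 .
\]
\end{proposition}

\begin{proof}
Let $a\in G$ and $p\in M$. Since $a$ is an isometry, $|X_i(a\cdot p)|=|(\Ad(a^{-1})X_i)(p)|$. Since $K$ is normal, $\Ad(a^{-1})$ restricts to an automorphism of $\kk$, and so it takes $X_1,\dots,X_d$ to another $(-B)$-orthonormal basis. Therefore $u(a\cdot p)=u(p)$, and $u$ is constant. If $u$ were zero, the identity component of $K$ would act trivially, contrary to almost-effectiveness.

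Summing \eqref{eq:bochner} over the basis and using $\Delta u=0$ gives $\sum_i\ric_g(X_i,X_i)=\sum_i|\nabla X_i|^2$, which is at least $\frac12$ by Lemma \ref{lem:gradient}.
\end{proof}

\section{Finite extinction time}

The homogeneous Ricci flow starting at a $G$-invariant metric $g_0$ is the maximal solution of \eqref{eq:RF} in the finite-dimensional space of $G$-invariant metrics. By the uniqueness theorem of Chen and Zhu \cite{cz}, any complete solution that starts at $g_0$ and has bounded curvature on compact time intervals agrees with it. The Main Theorem is thus contained in the following statement.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $M=G/H$ be an almost-effective presentation, and let $K\lhd G$ be compact and semisimple. Then the homogeneous Ricci flow starting at any $G$-invariant metric $g_0$ has finite extinction time
\[
T\le\sum_i g_0(X_i,X_i).
\]
\end{theorem}

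\begin{proof}
The vector fields $X_i$ do not depend on $t$. By Proposition \ref{prop:ricci}, $u(t)=\sum_ig(t)(X_i,X_i)$ is positive and
\[
u'(t)=-2\sum_i\ric_{g(t)}(X_i,X_i)\le-1 .
\]
Hence $0<u(t)\le u(0)-t$ for all $t\in[0,T)$, and so $T\le u(0)$.
\end{proof}

\begin{remark}
The finite extinction theorem of \cite{boe} was not used, and it follows as a special case. If a compact homogeneous manifold is not a torus, the identity component $G$ of its isometry group is compact and non-abelian, and one can take $K=[G,G]$.
\end{remark}

\begin{remark}
Proposition \ref{prop:ricci} shows that at each point some $X_i$ has $\ric_g(X_i,X_i)\ge\frac1{2d}$. This recovers the existence of a positive Ricci direction \cite[Proposition 2.1]{ara1}, though not the finer bound $\ric_g(X,X)\ge-\frac14B(X,X)$ obtained there for a top eigenvector $X$. The bound on $T$ has the right order: for a round $2$-sphere of radius $r$ and $K=\SO(3)$, one has $u(0)=r^2$ and $T=r^2/2$.
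\end{remark}

\subsection{Closed manifolds with non-abelian symmetry}

Homogeneity and normality served only to make $u$ constant. On a closed manifold the maximum principle can take over this role. The result may be viewed as a Ricci flow counterpart of the theorem of Lawson and Yau \cite{ly} that a closed manifold with an effective action of a compact, connected, non-abelian Lie group carries a metric of positive scalar curvature.

\begin{theorem}
Let $(M,g_0)$ be a closed Riemannian manifold whose isometry group has non-abelian identity component. Then the Ricci flow starting at $g_0$ becomes singular in finite time.
\end{theorem}

\begin{proof}
The identity component is a compact Lie group, so its commutator subgroup $K$ is compact and semisimple. By the uniqueness of the flow \cite{ham}, $K$ preserves every $g(t)$. Define $u=\sum_ig(t)(X_i,X_i)$ on $M\times[0,T)$. Since $K$ acts effectively, $\max_Mu(\cdot,t)>0$ for each $t$. By \eqref{eq:RF}, \eqref{eq:bochner} and Lemma \ref{lem:gradient},
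\begin{equation}\label{eq:heat}
\Big(\frac{\partial}{\partial t}-\Delta\Big)u=-2\sum_i|\nabla X_i|^2\le-1\qquad\text{wherever }u>0 .
\end{equation}
Fix $\tau<T$ and consider a maximum point of $u+t/2$ on $M\times[0,\tau]$. If it had $t>0$, then at this point $u>0$, $\partial_tu\ge-\frac12$ and $\Delta u\le0$, contradicting \eqref{eq:heat}. So the maximum is attained at $t=0$, which gives $\tau/2\le\max_Mu(\cdot,0)$. Hence $T<\infty$.
\end{proof}

The equality in \eqref{eq:heat} is a form of the known fact that Killing fields are stationary solutions of $\partial_tX=\Delta X+\operatorname{Ric}(X)$ along the Ricci flow; see \cite[Chapter 12]{mt}, where this observation is credited to B.~Chow.

\end{document}
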